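\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\mfr}{\mathfrak m}
\newcommand{\zfr}{\mathfrak z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
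\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Bruhat--Tits group schemes without a common apartment]{On Bruhat--Tits group schemes over a higher-dimensional base without a common apartment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a normal excellent integral scheme and $G$ a smooth connected affine group over its function field. Prescribe a smooth model of $G$ at each point of codimension $1$. Balaji and Pandey showed that Bruhat--Tits models of a split group, taken from one apartment and placed along coordinate hyperplanes, come from a smooth group scheme on the whole base. We treat non-split groups, arbitrary divisors and models in arbitrary relative position. We show that the group scheme exists if and only if the Lie algebras of the models form a vector bundle on $S$; on a regular surface it therefore always exists. In characteristic zero this holds for all groups and all models. In positive and mixed characteristic it holds for tame Bruhat--Tits models, under a condition on the residue characteristics $p$. For split groups we find the exact range: the criterion is valid if and only if $p$ is good and the centre is smooth.
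\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a Noetherian, normal, excellent integral scheme with function field $K$, and let $S^1$ be its set of points of codimension $1$. Let $G$ be a smooth connected affine $K$-group with Lie algebra $\gfr$. A \emph{model} of $G$ over $\cO_\xi$, $\xi\in S^1$, or over a dense open subset of $S$, is a smooth affine group scheme with connected fibres and generic fibre $G$. We ask when models given over all the $\cO_\xi$ come from one smooth group scheme on $S$.

The question goes back to Bruhat and Tits \cite[3.9.4]{BT}. The main theorem of Balaji and Pandey \cite[Theorems 1.3 and 1.6]{BP} answers it when $S$ is an affine space over a perfect field, or over a complete discrete valuation ring with perfect residue field, and $G$ is split, almost simple and simply connected. Their models are constant away from the coordinate hyperplanes, and are given by concave functions on the roots of \emph{one} split torus. The characteristic is prime to the order of the centre and to the coefficients of the highest root, with further restrictions for general concave functions. The common torus provides a big cell in advance. Without it, the group scheme may fail to exist, or may exist and have no big cell; see Example~\ref{ex:lines}.

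\begin{defi}
A \emph{datum} is a family $(\gG_\xi)_{\xi\in S^1}$ of models of $G$ over the $\cO_\xi$, all but finitely many of which come from one model over a dense open subset of $S$. A \emph{schematization} of the datum is a smooth separated $S$-group scheme $\gG$ of finite type, with connected fibres and generic fibre $G$, such that $\gG_{\cO_\xi}=\gG_\xi$ for all $\xi$. The \emph{Lie algebra sheaf} $\cR$ and the \emph{bounded group} $\mathtt P$ of the datum are
\[
\cR(V)=\bigcap_{\xi\in V\cap S^1}\Lie\gG_\xi\subset\gfr,\qquad \mathtt P=\bigcap_{\xi\in S^1}\gG_\xi(\cO_\xi)\subset G(K).
\]
\end{defi}

\subsection{Conditions on the residue characteristics}
Let $G$ be reductive. A prime $p$ is \emph{good} if it divides no coefficient of a highest root. It is \emph{pretty good} (\textit{cf.}~\cite{Her}) if, in addition, the split form of $G$ has smooth centre in characteristic $p$ and $p\nmid|\pi_1(G^{\der})|$. For $p=0$ these conditions are empty. For an almost simple, simply connected group, ``pretty good'' is exactly the standing assumption of \cite{BP} recalled above.

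Let $L/K$ be the finite Galois extension cut out by the Galois action on the based root datum of $G$, and let $\tilde S$ be the normalization of $S$ in $L$. We call $G$ \emph{tame over $S$} if the trace $\cO_{\tilde S}\to\cO_S$ is surjective. This holds if $[L:K]$ is invertible on $S$, and so for every inner form of a split group. For a torus, $L$ is the splitting field.

\subsection{Statement of the results}
Split, tame and quasi-split Bruhat--Tits models are recalled in Section~\ref{ss:models}. In cases (a)--(c) below, the models at different points need bear no relation to one another.

\begin{thm}\label{main}
Consider a datum satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $S$ is a $\QQ$-scheme; $G$ and its models are arbitrary.
\item[(b)] $G$ is reductive and tame over $S$, the residue characteristics of $S$ are pretty good, and the $\gG_\xi$ are tame Bruhat--Tits models.
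\item[(c)] $G$ is split reductive, the residue characteristics of $S$ are good, the centre is smooth in these characteristics, and the $\gG_\xi$ are split Bruhat--Tits models with $f(0)=0$.
\item[(d)] $G$ is reductive, and the $\gG_\xi$ are tame Bruhat--Tits models relative to one maximal torus $T\subset G$, which is tame over $S$. The characteristics are arbitrary.
\item[(e)] $G$ is simply connected and quasi-split with reduced relative root system, and the $\gG_\xi$ are quasi-split Bruhat--Tits models relative to one maximal torus $T$ of a Borel $K$-subgroup. The characteristics and the ramification are arbitrary.
\end{enumerate}
Then a schematization $\gG$ exists if and only if $\cR$ is locally free. When it exists:
\begin{enumerate}
\item It is unique up to unique isomorphism, it is quasi-affine over $S$, and $\Lie\gG=\cR$.
\item If $S=\Spec A$, then $\mathtt P=\gG^+(A)$ for a smooth quasi-affine group scheme $\gG^+$ of finite type whose identity component is $\gG$.
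\item In cases \textup{(d)} and \textup{(e)}, suppose that $T$ lies in opposite Borel $K$-subgroups $TU^\pm$. Then $T$ and $U^\pm$ extend to smooth subgroup schemes $\mathcal T$ and $\mathfrak U^\pm$ of $\gG$, and multiplication $\mathfrak U^-\times\mathcal T\times\mathfrak U^+\to\gG$ is an open immersion.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $S$ be regular.
\begin{enumerate}
\item If $\dim S=2$, every datum as in Theorem~\ref{main} has a schematization.
\item Let $D\subset S$ be a normal crossing divisor, $G$ a reductive group, and $T\subset G$ a maximal torus split by a finite \'etale cover of $S\setminus D$ that is tamely ramified along $D$. Then every datum of tame Bruhat--Tits models relative to $T$ has a schematization.
\end{enumerate}
\end{cor}

By uniqueness, the group schemes of \cite[Theorems 1.3 and 1.6]{BP} are special cases of those in (2), with $T$ split. Over an affine space, Proposition~\ref{klyachko} reduces the criterion to linear algebra. The next theorem shows that the condition in (c) is the right one.

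\begin{thm}\label{sharp}
Let $G$ be a split reductive group over $\ZZ$ and $p$ a prime. For data of split Bruhat--Tits models with $f(0)=0$, the following are equivalent.
\begin{enumerate}
\item The prime $p$ is good, and the centre of $G$ is smooth in characteristic $p$.
\item For every $S$ over $\ZZ_{(p)}$, every datum with $\cR$ locally free has a schematization.
\item Every datum on $\bA^2_{\mathbb F_p}$ that is constant away from the two axes has a schematization.
\item Every datum on $\bA^2_{\mathbb F_p}$ that is Iwahori along four lines through the origin, and constant elsewhere, has a schematization.
\end{enumerate}
\end{thm}

Here ``constant'' means $\gG_\xi=G_{\cO_\xi}$. Section~\ref{s:examples} also shows that (a) fails in every positive characteristic, that tameness in codimension $1$ does not suffice in (b) and (d), and that (e) fails for $\mathrm{SU}_3$. The schematization need not be affine, even for parahoric models, and we do not determine when it is. For data outside (a)--(e), such as wild models in arbitrary position, we have only the less explicit necessary and sufficient condition of Theorem~\ref{criterion}.

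\subsection{The plan of the proof}
Let $H$ be the ring of functions on $G$ that are regular on every $\gG_\xi$. We first show that a schematization exists exactly when $\cR$ is locally free and every linear form on $\cR$ is the differential at the identity of an element of $H$. Such functions define a smooth germ, and the Weil--Artin theorem turns the germ into a group.

It remains to find the functions. In characteristic zero we take the logarithm. It is defined only over a completion, but flat base change then gives algebraic functions with the same differentials. For Bruhat--Tits models we take a conjugation-equivariant morphism $G\to\gfr$. By concavity, one such morphism sends every Bruhat--Tits model, in every apartment, into its own Lie algebra.

\subsection{Relation to earlier work}
Constructing the Lie algebra bundle before the group is an idea of \cite[Theorem 5.4]{BP}. The sequel \cite{BP2} passes to split reductive groups and is devoted to affineness; it retains the common torus, and we make no use of it. Louren\c{c}o \cite[Theorem 3.2.5]{Lou} constructs a group scheme over a general base from a given schematic root datum, using birational group laws. That method already gives the split case of Corollary~\ref{cor}(2), and our case (e) is close to it. The group schemes of Pappas and Zhu \cite{PZ} also come from one torus. The main new cases are thus (a)--(c), together with Theorem~\ref{sharp}.

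When all the $\gG_\xi$ are \emph{reductive}, Colliot-Th\'el\`ene and Sansuc proved an extension theorem on regular surfaces \cite[Theorem 6.13]{CTS}, and Vasiu proved the Lie algebra criterion for adjoint groups over normal bases and for reductive groups over regular ones \cite[Theorem 1.4]{Vas}. The equivariant morphisms we use are the quasi-logarithms of Bardsley--Richardson \cite{BR} and Kazhdan--Varshavsky \cite[1.8]{KV}. Their compatibility with Moy--Prasad subgroups over a local field is in \cite[Appendix C]{BKV}.

\subsection*{Notation and conventions}
An open subset of $S$ is \emph{big} if it is dense and contains $S^1$. We write $e$ for identity sections, and identify a vector bundle with the associated vector group scheme.

\part{The bounded groups and their Lie algebras}

\section{The local models and the sheaf $\cR$}

\subsection{Gluing in codimension one}
A datum comes from a model over a dense open subset $S_0$, together with finitely many further $\gG_\xi$. Spread each of these out to a neighbourhood of $\xi$. After shrinking, the neighbourhoods meet one another only inside $S_0$, and the identifications of generic fibres extend over their intersections with $S_0$. Gluing gives a model $\gG^\circ$ over a big open subset $j\colon S^\circ\to S$.

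Thus $\cR=j_*\Lie\gG^\circ$ is coherent and reflexive. In particular, \emph{it is locally free if $S$ is regular of dimension $2$}. For $S=\Spec A$, we view $\cR$ as an $A$-module and put
\begin{equation}\label{H}
H=\Gamma(\gG^\circ,\cO)=\bigcap_\xi\cO(\gG_\xi)\subset K[G],\qquad d\colon H\longrightarrow\cR^\vee,\quad h\longmapsto (dh)_e .
\end{equation}
The $A$-linear map $d$ commutes with localization on $A$.

\subsection{Bruhat--Tits models}\label{ss:models}
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $F$. Let $(G_0,T_0)$ be a split reductive group over $\ZZ$, with roots $\Phi$ and Chevalley coordinates $x_r$ on the root groups $U_r$. A function $f$ on $\Phi\cup\{0\}$ is \emph{concave} if $f(\sum r_i)\le\sum f(r_i)$ whenever the $r_i$ and their sum lie in $\Phi\cup\{0\}$. We replace $f$ by $\lceil f\rceil$ and so assume that it is integer-valued.

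Let $\gG_f$ be the associated model of $G_{0,F}$; see \cite[4.6.2]{BT} and \cite{Yu}. In it, the closure of $U_r$ is the affine line with coordinate $x_r/\pi^{f(r)}$. The closure of $T_{0,F}$ is obtained from $T_{0,\cO}$ by adjoining $(\chi-1)/\pi^{f(0)}$ for all characters $\chi$. For any positive system, the closures of $U^\pm$ are the products of those of the root groups, and the product of the closures of $U^-$, $T_{0,F}$ and $U^+$ is an open subscheme, the \emph{big cell}. Hence
\begin{equation}\label{lief}
\Lie\gG_f=\bigoplus_{r\in\Phi\cup\{0\}}\pi^{f(r)}\,(\Lie G_{0,\cO})_r ,
\end{equation}
where the subscript $r$ denotes the weight space. A \emph{split Bruhat--Tits model} of $G_F$ relative to $T$ is a model obtained from some $\gG_f$ through an isomorphism $(G_F,T)\simeq(G_0,T_0)_F$.

Let $F^{\sh}=\Fract\cO^{\sh}$. A model $\gG$ is a \emph{tame Bruhat--Tits model} if it is an invariant direct image in the following sense (\textit{cf.}~\cite{BS}). There are a finite tamely ramified Galois extension $F'/F^{\sh}$, with group $\Gamma$ and ring of integers $\cO'$, and a $\Gamma$-stable split Bruhat--Tits model $\gG'$ of $G_{F'}$, such that $\gG_{\cO^{\sh}}$ is the identity component of the smooth group scheme $(\Res_{\cO'/\cO^{\sh}}\gG')^\Gamma$. It is \emph{relative to $T$} if $\gG'$ is relative to $T_{F'}$. We have
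\begin{equation}\label{tame}
\gG(\cO^{\sh})\subset\gG'(\cO'),\qquad \Lie\gG\otimes\cO^{\sh}=\gfr_{F^{\sh}}\cap\Lie\gG' .
\end{equation}
Reductive models and split Bruhat--Tits models, including those of Moy--Prasad, are tame. So are all parahoric models of groups that split over a tame extension \cite{Pra}.

Finally, let $(G,T)$ be as in case (e). Then $T=\Res_{E/K}\GG_m$ for an \'etale $K$-algebra $E$, and each relative root group is a vector group, canonically isomorphic to its Lie algebra. A \emph{quasi-split Bruhat--Tits model} is a model which, over $\cO^{\sh}$, is attached by \cite[4.6.2]{BT} to $T$ and a concave function on the relative roots over $F^{\sh}$. It has a big cell for any ordering of the positive and of the negative roots. The closure of $T$ is $\Res_{\cO_E/\cO}\GG_m$, with $\cO_E$ the integral closure of $\cO$ in $E$, and the closure of each root group is the vector group of a lattice \cite[4.3, 4.4]{BT}.

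\subsection{Local freeness of $\cR$}

\begin{prop}\label{free}
In the situation of Corollary~\ref{cor}(2), the torus $T$ is tame over $S$ and $\cR$ is locally free.
\end{prop}

\begin{proof}
Both assertions may be checked over a strict henselization $A$ of $S$, and \eqref{tame} persists after this base change. Let $z_1\cdots z_n=0$ define $D$. By Abhyankar's lemma \cite[XIII, 5.2]{SGA1}, $T$ splits over the fraction field $K'$ of $A'=A[z_1^{1/m},\dots,z_n^{1/m}]$ for some $m$ invertible in $A$. The ring $A'$ is regular local and free over $A$, and its Galois group $\Sigma$ has invertible order. This gives the surjectivity of the trace.

Call a lattice in $\gfr_{K'}$ \emph{diagonal} if it is the direct sum of lattices in the root spaces and of $\mathfrak a\otimes Y(T)$, where $\mathfrak a$ is a fractional ideal and $Y(T)$ is the cocharacter group. For each height $1$ prime $\xi'$ of $A'$, lying over $\xi$, there is a diagonal $\cO_{\xi'}$-lattice $L_{\xi'}$ with $\gfr\cap L_{\xi'}=\Lie\gG_\xi$. Indeed, extend the lattice $\Lie\gG'$ of \eqref{tame} to a compositum $F'K'$ inducing $\xi'$, and intersect with $\gfr_{K'}$. For almost all $\xi'$ we may, and do, take $L_{\xi'}=\Lie\gG_\xi\otimes\cO_{\xi'}$.

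The intersection $\cR'$ of all the $\sigma L_{\xi'}$, $\sigma\in\Sigma$, is a $\Sigma$-stable direct sum of reflexive $A'$-modules of rank $1$. As $A'$ is factorial, $\cR'$ is free over $A'$, hence over $A$. So is its direct summand $(\cR')^\Sigma=\cR$.
\end{proof}

Now let $G$ be split over a field $k$ and $S=\Spec k[z_1,\dots,z_n]$. For each $i$, choose a split maximal $k$-torus $T_i$, with root coordinates defined over $k$, and a concave function $f_i$. Place $\gG_{f_i}$ along $z_i=0$ and the constant model elsewhere. Let $F_i^m\subset\gfr_k$ be the sum of the weight spaces of $T_i$ whose weight $r$ satisfies $f_i(r)\le m$. The following condition is Klyachko's \cite{Kly}.

\begin{prop}\label{klyachko}
The sheaf $\cR$ is locally free if and only if $\gfr_k$ has a basis such that every $F_i^m$ is spanned by a subset of it.
\end{prop}

\begin{proof}
By \eqref{lief}, $\cR=\bigoplus_{m\in\ZZ^n}z^m\,(F_1^{m_1}\cap\dots\cap F_n^{m_n})$. By the graded Nakayama lemma, this is locally free if and only if it has a homogeneous basis $z^{m(j)}X_j$. That means that the $X_j$ form a basis of $\gfr_k$ and that each $F_i^m$ is spanned by the $X_j$ with $m(j)_i\le m$.
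\end{proof}

\part{Schematization}

\section{A criterion for schematization}

In this section the datum and the characteristics are arbitrary. We use three known theorems.
\begin{enumerate}
\item[(W)] An $S$-rational map from a smooth $S$-scheme to a smooth separated $S$-group scheme that is defined in codimension at most $1$ is defined everywhere \cite[4.4, Theorem 1]{BLR}.
\item[(WA)] Let $V\to S$ be smooth, separated, surjective and of finite type. Let $V\times V\dashrightarrow V$ be an associative $S$-rational law for which $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ are $S$-birational. Then $V$, with its law, is $S$-birational to a smooth separated $S$-group scheme of finite type, unique up to canonical isomorphism \cite[6.6, Theorem 1]{BLR}.
\item[(R)] A smooth $S$-group scheme with connected fibres and affine generic fibre is quasi-affine over $S$ \cite[VII.2.2]{Ray}.
\end{enumerate}
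Here an $S$-rational map is one defined on an open subset that is dense in every fibre.

\subsection{Germs along a section}

\begin{lem}\label{germ}
Let $V$ and $V'$ be smooth separated $S$-schemes with sections $v$ and $v'$, and suppose that $V$ has connected fibres. Let $\phi\colon V\dashrightarrow V'$ be a rational map over $S$ that is defined at $v(s)$ for all $s$ of codimension at most $1$, with $\phi\circ v=v'$. Then $\phi$ is defined along all of $v(S)$.
\end{lem}

\begin{proof}
Fix $s\in S$, and put $A=\cO_{S,s}$, $O=\cO_{V,v(s)}$ and $O'=\cO_{V',v'(s)}$. The completions of $O$ and $O'$ along the sections are power series rings $A[[y]]$ and $A[[x]]$. The series $\phi^*x_i\in K[[y]]$ have no constant term. Their coefficients lie in every localization of $A$ at a height $1$ prime, hence in $A$. Therefore $\phi^*(O')\subset A[[y]]\cap\Fract(O)$. This intersection is $O$, since $O\to A[[y]]$ is faithfully flat.
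\end{proof}

\begin{prop}\label{mapping}
Let $\gG$ be a schematization and $(V,v)$ as in Lemma~\ref{germ}. A morphism $V_K\to G$ that sends $v$ to $e$, and extends to $V_{\cO_\xi}\to\gG_\xi$ for every $\xi$, extends uniquely to $V\to\gG$. Consequently, schematizations are unique and functorial, and their existence is a local question on $S$.
\end{prop}

\begin{proof}
By Lemma~\ref{germ}, the map is defined along $v(S)$. The fibres of $V$ are irreducible, so the map is $S$-rational. Points of $V$ of codimension at most $1$ lie over such points of $S$, so (W) applies.
\end{proof}

\begin{prop}\label{group}
Let $V$ be a smooth separated $S$-scheme of finite type with a section $v$. Suppose that a birational map $G\dashrightarrow V_K$ sends $e$ to $v$ and is a local isomorphism along the identity section, over $K$ and as a map $\gG_\xi\dashrightarrow V_{\cO_\xi}$ for every $\xi$. Then the datum has a schematization.
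\end{prop}

\begin{proof}
The union of the connected components of the fibres that meet $v(S)$ is open \cite[15.6.5]{EGA}. So we may assume that the fibres of $V$ are geometrically irreducible. Transport the group law of $G$ to $V_K$. By Lemma~\ref{germ}, the maps $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ and their inverses are defined along $(v,v)$, which they preserve. Hence they are $S$-birational. Now (WA) gives a group scheme $\gG$, whose fibres are connected because those of $V$ are irreducible. The uniqueness in (WA), applied over $K$ and over $\cO_\xi$, identifies $\gG_K$ with $G$ and $\gG_{\cO_\xi}$ with $\gG_\xi$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{criterion}
Let $S=\Spec A$. A datum has a schematization if and only if $\cR$ is locally free and the map $d\colon H\to\cR^\vee$ of \eqref{H} is surjective.
\end{thm}

\begin{proof}
Let $\gG$ be a schematization. By normality, $\Lie\gG=\cR$ and $\Gamma(\gG,\cO)=H$. By (R), the ideal of the identity section is generated by its global sections. So $d$ is surjective.

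For the converse we may shrink $S$. So let $h_1,\dots,h_n\in H$ vanish at $e$ and have differentials forming a basis of $\cR^\vee$. The map $h=(h_i)\colon\gG_\xi\to\bA^n_{\cO_\xi}$ is then \'etale along $e$ for every $\xi$. Hence $K(G)/K(h)$ is finite separable, and Taylor expansion at $e$ gives
\[
H\subset\bigcap_\xi\cO_\xi[[h]]=A[[h]].
\]
Let $C$ be the integral closure of the polynomial ring $A[h]$ in $K(G)$. It is finite over $A[h]$. It is contained in $H$, as each $\cO(\gG_\xi)$ is integrally closed. Evaluation at $e$ gives a section $v$ of $W=\Spec C$.

We claim that $W\to\bA^n_A$ is \'etale along $v$. Since $A$ is excellent, $A[h]\to A[[h]]$ is a regular homomorphism \cite[7.8.3]{EGA}. Thus $C'=C\otimes_{A[h]}A[[h]]$ is normal. It is also finite and torsion-free over $A[[h]]$, so it is a product of domains, each an integral extension of $A[[h]]$. The inclusion $C\subset A[[h]]$ gives a retraction $C'\to A[[h]]$, which factors through one of these domains. There its kernel is a prime lying over $0$, hence is $0$. So this factor equals $A[[h]]$, and its spectrum contains points above all of $v(S)$. The claim follows by flat descent.

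Let $V\subset W$ be the \'etale locus. Each map $\gG_\xi\to W_{\cO_\xi}$ is birational and is \'etale along $e$, so it is an open immersion near $e$. Proposition~\ref{group} applies.
\end{proof}

\subsection{The bounded group is schematic}

\begin{prop}\label{schematic}
Assertion \textup{(2)} of Theorem~\ref{main} holds for every schematization $\gG$.
\end{prop}

\begin{proof}
By (R), $\gG$ is open in $\Spec B$ for every sufficiently large finitely generated subalgebra $B\subset H$. Let $E\subset K[G]$ be a finite-dimensional subspace stable under left translations. The $A$-module $E\cap H$ is finitely generated, since it embeds in the coordinate ring of some infinitesimal neighbourhood of $e(S)$ in $\gG$. It is stable under $\mathtt P$. Take $E$ large and $B=A[E\cap H]$, so that $\mathtt P$ acts on $\Spec B$, and put
\[
\gG^+=\bigcup_{\gamma\in\mathtt P}\gamma\gG\subset\Spec B .
\]
This is smooth, quasi-affine and of finite type. By Proposition~\ref{mapping}, conjugation by $\gamma\in\mathtt P$ is an automorphism of $\gG$. So multiplication and inversion extend to morphisms $\gamma\gG\times\gamma'\gG\to\gamma\gamma'\gG$ and $\gamma\gG\to\gamma^{-1}\gG$. They agree generically, hence glue to a group law on $\gG^+$, with identity component $\gG$. Clearly $\mathtt P\subset\gG^+(A)$. The reverse inclusion holds because $\gG^+_{\cO_\xi}=\gG_\xi$.
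\end{proof}

\begin{rem}
Over a regular surface, the affine hull $\Spec H$ of $\gG$ is itself a smooth group scheme, by a theorem of Raynaud \cite[VII.3]{Ray} (see also \cite[3.2]{Lou}). There $\mathtt P$ is the group of sections of a smooth \emph{affine} group scheme, possibly with disconnected fibres.
\end{rem}

\section{Schematization in characteristic zero}

Case (a) follows from Theorem~\ref{criterion} and the next result, which needs no hypothesis on $\cR$.

\begin{thm}\label{zero}
If $S=\Spec A$ and $\QQ\subset A$, then $d\colon H\to\cR^\vee$ is surjective for every datum.
\end{thm}

\begin{proof}
\emph{Step 1: A completion.} The regular representation of $\gG^\circ$ is the union of its coherent subrepresentations. Choose one, $E$, that generates the coordinate algebra. It is torsion-free. After replacing $S^\circ$ by a smaller big open subset, $E$ is locally free, say of rank $r$, and $\rho\colon\gG^\circ\to\GL(E)$ is a closed immersion. Then $\Lie\gG^\circ$ is a subbundle of $\End(E)$.

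Put $N=\rho-1$, an endomorphism of the pull-back of $E$ to $\gG^\circ$. The coefficients $c_1,\dots,c_r$ of its characteristic polynomial lie in $H$ and vanish at $e$. Choose a finitely generated subalgebra $B\subset H$ containing them, and large enough that $(\Spec B)\times_SS^\circ=\gG^\circ$. Let $I\subset B$ be the ideal of functions vanishing at $e$, and $\hat B$ the $I$-adic completion. The ring $\hat B$ is flat over $B$, hence torsion-free over $A$. The scheme $Z=(\Spec\hat B)\times_SS^\circ$ is flat over $\gG^\circ$, and flat base change gives
\begin{equation}\label{bc}
\Gamma(Z,\cO)=\hat B\otimes_BH .
\end{equation}

\emph{Step 2: The logarithm on $Z$.} By Cayley--Hamilton, $N^n=\sum_{j=0}^{r-1}q_{n,j}N^j$. Here $q_{n,j}$ is an integral polynomial in the $c_i$, homogeneous of weight $n-j$ when $c_i$ has weight $i$. So $q_{n,j}\to0$ in the $I$-adic topology as $n\to\infty$. We may therefore define
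\[
a_j(t)=\sum_{n\ge0}\binom tn q_{n,j}\ \in\ \hat B\langle t\rangle:=\varprojlim_m\,(B/I^m)[t],\qquad Q(t)=\sum_{j=0}^{r-1}a_j(t)N^j .
\]
In a basis of $E_K$, the entries of $Q(t)$ lie in $\hat B\langle t\rangle\otimes_AK$. For every integer $m\ge0$ we have $Q(m)=\rho^m$. Put
\[
\Lambda=Q'(0)=\sum_{j=0}^{r-1}a_j'(0)N^j .
\]
This finite sum is a section of the pull-back of $\End(E)$ to all of $Z$.

\emph{Step 3: $\Lambda$ lies in the Lie algebra.} Let $\Psi$ be a polynomial on $\End(E_K)$ that vanishes on $\rho(G)$. Write $\Psi(Q(t))=\varphi(t)/a$, with $\varphi\in\hat B\langle t\rangle$ and $0\ne a\in A$. We have $\Psi(\rho^m)=0$, because $G$ is a group. As $\hat B$ is torsion-free, $\varphi(m)=0$ for all integers $m\ge0$. A polynomial over a $\QQ$-algebra that vanishes at all these integers is zero, by the Vandermonde determinant. Applying this modulo each power of $I$, we get $\varphi=0$.

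Differentiating $\Psi(Q(t))=0$ at $t=0$ gives $(d\Psi)_1(\Lambda)=0$. The forms $(d\Psi)_1$ cut out $\gfr$ in $\End(E_K)$. Hence the image of $\Lambda$ in the pull-back of the vector bundle $\End(E)/\Lie\gG^\circ$ vanishes on $Z_K$. Since $Z$ is flat over $S^\circ$, it vanishes on $Z$.

\emph{Step 4: The differential.} Let $\ell\in\cR^\vee$. By Step 3 and \eqref{bc}, we have $\ell(\Lambda)\in\hat B\otimes_BH$. Let $\mathfrak n\subset K[G]$ be the ideal of $e$, and consider the homomorphism
\[
\hat B\otimes_BH\longrightarrow K[G]/\mathfrak n^2=K\oplus\gfr^\vee .
\]
Its image is that of $H$, because $\hat B/I^2\hat B=B/I^2$. Modulo $\mathfrak n^2$, the entries of $N^n$ vanish for $n\ge2$, so $Q(t)\equiv1+tN$ and $\Lambda\equiv N$. Moreover, $N$ modulo $\mathfrak n^2$ is the element $d\rho$ of $\End(E_K)\otimes\gfr^\vee$. Thus $\ell(\Lambda)$ maps to $(0,\ell)$. So does some $h\in H$, and then $dh=\ell$.
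\end{proof}

\section{Schematization of Bruhat--Tits data}

\subsection{Quasi-logarithms}
A \emph{quasi-logarithm} of a reductive group scheme is a morphism $\lambda$ to its Lie algebra that is equivariant under the adjoint group and satisfies $\lambda(e)=0$ and $(d\lambda)_e=\mathrm{id}$. Concavity enters through the following lemma, in the notation of Section~\ref{ss:models}.

\begin{lem}\label{weights}
Let $\lambda\colon G_0\to\Lie G_0$ be a morphism defined over $\cO$, equivariant for conjugation by $T_0$, with $\lambda(e)=0$. Then $\lambda_F$ extends to $\gG_f\to\Lie\gG_f$ for every concave $f$.
\end{lem}

\begin{proof}
Let $r\in\Phi\cup\{0\}$. On the big cell of $G_0$, a coordinate of $\lambda$ in the weight space $r$ is a sum of terms $c\prod_{s\in\Phi}x_s^{n_s}$, with $c\in\cO[T_0]$ and $\sum n_ss=r$. If some $n_s$ is non-zero, concavity gives $\sum n_sf(s)\ge f(r)$. If all $n_s$ are zero, then $r=0$ and $c(e)=0$, so $c$ lies in the ideal generated by the $\chi-1$. In either case the term is divisible by $\pi^{f(r)}$ on the big cell of $\gG_f$. By \eqref{lief}, $\lambda_F$ extends over that big cell. Its union with the generic fibre has complement of codimension at least $2$ in the normal scheme $\gG_f$, and the lemma follows.
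\end{proof}

Write $G_0^{\ad}=\prod G_i$ with $G_i$ simple. Put $G_i'=\GL_{n_i}$ if $G_i\simeq\PGL_{n_i}$, and $G_i'=G_i$ otherwise. Define
\begin{equation}\label{aux}
G'=\prod G_i',\qquad G''=G_0\times_{G_0^{\ad}}G' .
\end{equation}
The kernel of $G''\to G_0$ is the split torus $Z'$ formed by the centres of the $\GL_{n_i}$, so $G''$ is split reductive. The kernel of $G''\to G'$ is the centre $Z_0$ of $G_0$. If $p$ is good, then $p\nmid|\pi_1((G')^{\der})|$.

We write $X(\cdot)$ for character groups. Let $M\to\bar M$ be a quotient of split reductive groups with central kernel $Z$. The cokernel of $X(M)\to X(Z)$ is $X(Z\cap M^{\der})$, whose order divides $|\pi_1(\bar M^{\der})|$. Hence
\begin{equation}\label{chars}
X(M)\otimes\ZZ_{(p)}\longrightarrow X(Z)\otimes\ZZ_{(p)}\quad\text{is surjective if }p\nmid|\pi_1(\bar M^{\der})| .
\end{equation}

\begin{lem}\label{qlog}
If $p$ is pretty good for $G_0$, then $G_0$ has a quasi-logarithm over $\ZZ_{(p)}$.
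\end{lem}

\begin{proof}
The property passes to products, and to direct factors by restriction and projection. It is invariant under central isogenies of degree $m$ prime to $p$. Indeed, such an isogeny identifies the Lie algebras, so quasi-logarithms pull back; in the other direction, $g\mapsto\lambda(g^m)/m$ descends to the quotient.

For $\GL_n$, take $g\mapsto g-1$. If $G_i$ is not of type $A$, some group isogenous to it has a representation $\rho$ whose trace form on the Lie algebra is perfect over $\ZZ_{(p)}$. One takes the standard representation of $\mathrm{SO}_n$ or $\mathrm{Sp}_{2n}$, or the adjoint representation in the exceptional types \cite[I.5.3]{SS}. The orthogonal projection of $\rho(g)-1$ onto the Lie algebra is a quasi-logarithm. Thus $G'$ has one.

In \eqref{chars}, suppose that $X(Z)$ has no $p$-torsion. Then some characters $\chi_1,\dots,\chi_b$ of $M$ restrict to a basis of $X(Z)\otimes\ZZ_{(p)}$, and they give a central isogeny $M\to\bar M\times\GG_m^b$ of degree prime to $p$. As $p$ is pretty good, this applies to both $G''\to G'$ and $G''\to G_0$. So the property passes from $G'$ to $G''$, and from $G''$ to $G_0$.
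\end{proof}

In cases (b)--(d) we prove that $d$ is surjective when $\cR$ is locally free; Theorem~\ref{criterion} then gives the schematization. We may assume that $S=\Spec A$, with $(A,\mfr)$ local of residue characteristic $p\ge0$, where $\ZZ_{(0)}=\QQ$.

\subsection{Cases (b) and (d)}
Let $G_0$ be the split form of $G$. In case (b), put $\mathbf A=\Aut(G_0)$ and $\mathbf N=G_0^{\ad}$. In case (d), put $\mathbf A=\Aut(G_0,T_0)$ and $\mathbf N=T_0/Z_0$. In both cases $\mathbf A/\mathbf N$ is a constant group, and its elements lift to $\mathbf A(\ZZ)$.

There is an $\mathbf N$-equivariant morphism $\lambda_0\colon G_0\to\Lie G_0$ over $\ZZ_{(p)}$ with $\lambda_0(e)=0$ and $(d\lambda_0)_e=\mathrm{id}$. In case (b) this is Lemma~\ref{qlog}. In case (d), the augmentation ideal $J$ of $\ZZ[G_0]$ is graded by the weights of conjugation, and we lift a homogeneous basis of $J/J^2$ to homogeneous elements of $J$.

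Write $\alpha\cdot\lambda=d\alpha\circ\lambda\circ\alpha^{-1}$ for transport by an isomorphism $\alpha$. On $\mathbf N$-equivariant morphisms, $\mathbf A$ acts through $\mathbf A/\mathbf N$. Choose an isomorphism $\psi\colon G\to G_0$ over a separable closure $K^s$, carrying $T$ to $T_0$ in case (d). The classes of the automorphisms $\psi\circ\sigma(\psi)^{-1}$ identify $\Gal(L/K)$ with a subgroup $\Delta\subset\mathbf A/\mathbf N$, where $L$ is the field in the definition of tameness for $G$ in case (b), and for $T$ in case (d). By tameness, the integral closure $\tilde A$ of $A$ in $L$ contains an element $\theta$ of trace $1$. Put
\[
\lambda_1=\sum_{\delta\in\Delta}\delta(\theta)\,(\delta\cdot\lambda_0),\qquad\lambda=\psi^{-1}\cdot\lambda_1 .
\]
Then $\lambda(e)=0$ and $(d\lambda)_e=\mathrm{id}$. If $\sigma\in\Gal(K^s/K)$ has image $\bar\sigma\in\Delta$, then
\[
\sigma(\lambda)=\psi^{-1}\cdot\sum_{\delta\in\Delta}(\bar\sigma\delta)(\theta)\,(\bar\sigma\delta\cdot\lambda_0)=\lambda .
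\]
So $\lambda\colon G\to\gfr$ is defined over $K$.

Fix $\xi$, take $F'$ and $\gG'$ as in \eqref{tame}, and let $\psi'\colon G_{F'}\to G_{0,F'}$ identify $\gG'$ with some $\gG_f$. Embed $K^s$ in a separable closure of $F'$. Since $F'$ splits $G$, and also $T$ in case (d), we have $L\subset F'$ and $\tilde A\subset\cO'$. Now $\psi'\cdot\lambda$ is the transform of $\lambda_1$ by the class of $\psi'\psi^{-1}$ in $\mathbf A/\mathbf N$. It is therefore defined over $\cO'$ and $T_0$-equivariant. Lemma~\ref{weights} and \eqref{tame} give
\[
\lambda\bigl(\gG_\xi(\cO_\xi^{\sh})\bigr)\subset\gfr_{F^{\sh}}\cap\Lie\gG'=\Lie\gG_\xi\otimes\cO_\xi^{\sh}.
\]
For $\ell\in\cR^\vee$, the function $\ell\circ\lambda\in K[G]$ thus takes integral values on $\gG_\xi(\cO_\xi^{\sh})$. These points specialize to a dense subset of the smooth closed fibre, so $\ell\circ\lambda\in\cO(\gG_\xi)$. Hence $\ell\circ\lambda\in H$, and its differential is $\ell$.\qed

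\subsection{Case (c)}
Here Lemma~\ref{qlog} need not apply, as for $\PGL_p$, and we use the freeness of $\cR$ to construct the functions. We have $G=G_{0,K}$, and $\gG_\xi$ is the conjugate of some $\gG_{f_\xi}$ by an element of $G^{\ad}(K)$. The same elements and concave functions define data for $G^{\ad}$, the $G_i$ and the groups \eqref{aux}. Let $\cR_i$ be the Lie algebra sheaf of the datum for $G_i$, and put $\zfr=\Lie Z_{0,A}=\Hom(X(Z_0),A)$. Since $Z_0$ is smooth and $f_\xi(0)=0$, the sequence
\begin{equation}\label{seq}
0\longrightarrow\zfr\longrightarrow\cR\longrightarrow\textstyle\bigoplus_i\cR_i\longrightarrow0
\end{equation}
is exact at every $\xi$.

\emph{Step 1: The $\cR_i$ are free.} Choose a faithful representation of $G_0$. Each $\gG_\xi$ stabilizes a lattice in it. So the coefficients of the characteristic polynomial of $X\in\gfr$, written in a basis of $\cR$, are homogeneous polynomials over every $\cO_\xi$, hence over $A$. If $X\in\zfr\cap\mfr\cR$, the non-leading coefficients therefore lie in $\mfr$, and so do the eigenvalues $d\chi(X)$. The weights $\chi$ generate $X(Z_0)$, so $X\in\mfr\zfr$. Thus $\cR/\zfr$ is free. By reflexivity, \eqref{seq} is exact, and each $\cR_i$ is free.

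\emph{Step 2: A replacement for the trace.} Let $G_i=\PGL_n$. By \eqref{lief} and concavity, the Lie algebra $M_\xi\subset M_n(K)$ of the model of $\GL_n$ is a subring containing $1$, and $M_\xi/\cO_\xi=\cR_{i,\xi}$. We claim that there is a linear form $\tau_i$ on $M_n(K)$ with
\[
\tau_i(1)=1,\qquad\tau_i(M_\xi)\subset\cO_\xi\quad\text{for all }\xi .
\]
We normalize a basis, as in the Delone--Faddeev description of cubic rings. Let $(X_j)$ be a basis of $\cR_i$, and for each $j$ choose an index $j'\ne j$. For lifts $\tilde X_j\in M_n(K)$, let $b_j$ be the coefficient of $X_{j'}$ in the class of $\tilde X_j\tilde X_{j'}$ modulo scalars. Replacing each $\tilde X_j$ by $\tilde X_j+a_j$ replaces each $b_j$ by $b_j+a_j$. So there is a unique system of lifts with all $b_j=0$. The same normalization can be carried out inside $M_\xi$, so these lifts lie in every $M_\xi$. Together with $1$, they form a basis of every $M_\xi$. Let $\tau_i$ be the coefficient of $1$.

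\emph{Step 3: The functions.} For $g\in G''$, let $g_i$ be its image in $G_i'$. Consider the following functions on $G''_K$.
\begin{enumerate}
\item[(i)] For $G_i$ of type $A$ and $\ell\in\cR_i^\vee$, viewed as a form on matrices that kills $1$, the function $\ell(g_i)\,\tau_i(g_i^{-1})$.
\item[(ii)] For any other $G_i$ and $\ell\in\cR_i^\vee$, the function $\ell(\lambda_i(g_i))$. Here $\lambda_i$ is a quasi-logarithm of $G_i$, for which $p$ is pretty good.
\item[(iii)] For $\chi\in X(G'')$ with restriction $(z_i)\mapsto\prod z_i^{k_i}$ to $Z'$, the function
\[
\chi(g)\prod_{k_i>0}\tau_i(g_i^{-1})^{k_i}\prod_{k_i<0}\tau_i(g_i)^{-k_i}.
\]
\end{enumerate}
All are invariant under $Z'$, so they lie in $K[G]$. By Lemma~\ref{weights}, applied to $\lambda_i$ and to $g_i^{\pm1}-1$, they are regular on the big cell of the model of $G''$ at $\xi$. That big cell is the product of $Z'$ and the big cell of $\gG_\xi$. Hence they lie in $\cO(\gG_\xi)$ for every $\xi$, and so in $H$.

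The functions (i) and (ii) have differential $\ell$. The restriction of (iii) to $Z_0$ is $\chi$, and by \eqref{chars} the $d\chi$ generate $\zfr^\vee$. By \eqref{seq}, $d$ is surjective.\qed

\subsection{Case (e)}
Order the positive and the negative relative roots. Map the big cell of $G$ to $\gfr$ factor by factor, using the canonical isomorphisms on the root groups and $t\mapsto t-1$ on $T=\Res_{E/K}\GG_m$. By Section~\ref{ss:models}, for every $\xi$ this extends to an open immersion of the big cell of $\gG_\xi$ into $\Lie\gG_\xi$. If $\cR$ is locally free, Proposition~\ref{group} applies to the vector bundle $V=\cR$ with its zero section.\qed

\subsection{End of the proofs of Theorem~\ref{main} and Corollary~\ref{cor}}
We have proved existence in all cases. The necessity of local freeness and assertion (1) follow from Theorem~\ref{criterion}, Proposition~\ref{mapping} and (R). Assertion (2) is Proposition~\ref{schematic}.

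For (3), note first that the closures of $U^-$, $T$ and $U^+$ in $\gG_\xi$ are smooth and that their product is open in $\gG_\xi$. In case (e) this was recalled in Section~\ref{ss:models}. In case (d) it follows from the same fact for $\gG'$, since Weil restriction and tame invariants preserve products, smoothness, and open and closed immersions. As the closed fibre of $\gG_\xi$ is irreducible, the three closures have connected fibres.

These closures form data whose Lie algebra sheaves are direct summands of $\cR$. Restricting functions from $G$ shows that $d$ is surjective for each of them. Theorem~\ref{criterion} gives schematizations $\mathfrak U^\pm$ and $\mathcal T$, and Proposition~\ref{mapping} maps them to $\gG$. The Jacobian determinant of $\mathfrak U^-\times\mathcal T\times\mathfrak U^+\to\gG$ is invertible in codimension at most $1$, hence everywhere. The map is thus \'etale, separated and birational, so it is an open immersion.

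Corollary~\ref{cor}(1) holds because $\cR$ is reflexive, and (2) follows from Proposition~\ref{free} and case (d).\qed

\part{The limits of the criterion}

\section{Examples and counter-examples}\label{s:examples}

\subsection{An obstruction}
Let $G$ be a smooth connected affine group over a perfect field $k$, with smooth connected closed subgroups $M_1,\dots,M_n$. Let $D_1,\dots,D_n$ be distinct hyperplanes through the origin $o$ of an affine space $S$ over $k$. At the generic point of $D_i$, take the dilatation of $G$ along $M_i$ \cite[3.2]{BLR}; elsewhere take the constant model.

\begin{lem}\label{obstruction}
Suppose that this datum has a schematization $\gG$. Then the natural homomorphism $\phi\colon\gG\to G_S$ maps the fibre $\gG_o$ into the scheme-theoretic intersection $M=\bigcap M_i$, and $M$ is smooth.
\end{lem}

\begin{proof}
The homomorphism exists by Proposition~\ref{mapping}. Its restriction to the integral scheme $\gG|_{D_i}$ factors through $M_i$, since it does so over the generic point of $D_i$. So $\phi_o$ factors through $M$, and even through $M_{\mathrm{red}}$, because $\gG_o$ is reduced. On the other hand, each $X\in\Lie M$ defines a constant section of $\cR=\Lie\gG$, whose value at $o$ is sent to $X$ by $d\phi_o$. Hence $\Lie M=\Lie M_{\mathrm{red}}$, and $M$ is smooth.
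\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Theorem~\ref{main}(c), (1) implies (2). Since $\cR$ is locally free on a regular surface, (2) implies (3) and (4).

Suppose that (1) fails, and let $T$ be the split maximal torus. There is a set $\Psi$ of positive roots such that $X(T)/\ZZ\Psi$ has $p$-torsion. If the centre is not smooth, take the simple roots. If $p$ divides the coefficient of a simple root $\alpha$ in a highest root, take the simple roots with $\alpha$ replaced by that highest root.

Work over $\mathbb F_p$. Let $u\in U^+$ have coordinates $x_r=1$ for $r\in\Psi$ and $x_r=0$ otherwise. If $t$ and $u^{-1}tu$ are both points of $T$, with values in any ring, the projection $TU^+\to T$ shows that they are equal. So $t$ commutes with $u$, which means that $r(t)=1$ for $r\in\Psi$. Therefore
\[
T\cap uTu^{-1}=\bigcap_{r\in\Psi}\ker r .
\]
This group has character group $X(T)/\ZZ\Psi$, so it is not smooth.

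The dilatation along a split maximal torus is the Bruhat--Tits model with $f=1$ on $\Phi$ and $f(0)=0$. Lemma~\ref{obstruction}, applied to $T$ and $uTu^{-1}$, shows that (3) fails. The dilatation along a Borel subgroup is an Iwahori model. The same lemma, applied to the four groups $TU^\pm$ and $uTU^\pm u^{-1}$, shows that (4) fails.
\end{proof}

\begin{ex}
In characteristic $p$, the subtori $t_1=1$ and $t_1t_2^p=1$ of $\GG_m^2$ meet in $\mu_p$. By Lemma~\ref{obstruction}, the corresponding datum on the plane has no schematization. So case (a) is false in every positive characteristic.
\end{ex}

\subsection{Tameness in codimension one is not enough}

\begin{ex}
Let $A=\ZZ_2[[a]]$ and $\tilde A=A[\tau]/(\tau^2-a\tau+a)$. Both are regular local rings of dimension $2$. The discriminant is $a(a-4)$, so the only ramified primes of height $1$ have residue characteristic $0$. However, the image of the trace is the maximal ideal $(2,a)$.

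For $g\in M_3(\tilde A)$, put $(g^*)_{ij}=\bar g_{4-j,4-i}$. Let $\mathcal H$ be the affine $A$-group scheme defined by $g^*g=1$ and $\det g=1$. Its generic fibre is a quasi-split $\mathrm{SU}_3$, for which $2$ is pretty good. The identity components of the $\mathcal H_{\cO_\xi}$ are tame parahoric models relative to the diagonal torus, and $\cR$ is free.

Suppose that a schematization $\gG$ exists. It maps to $\mathcal H$, since $\gG$ is normal and $\mathcal H$ is affine. By smoothness, the element $X=E_{12}-E_{23}$ of $\cR$ lifts to a point of $\gG(A[\epsilon]/\epsilon^3)$. Let $g=1+\epsilon X+\epsilon^2Y$ be its image in $\mathcal H$. As $X^*=-X$, the equation $g^*g=1$ gives $Y+Y^*=X^2=-E_{13}$. So $Y_{13}\in\tilde A$ has trace $-1$, which is impossible.

Thus tameness is needed at all points of $S$ in (b) and (d), and the condition on the root system is needed in (e).
\end{ex}

\subsection{Parahorics in general position}

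\begin{ex}\label{ex:lines}
Let $k$ be algebraically closed and $G=\SL_m$, with $m\ge2$ invertible in $k$. Let $P_1,\dots,P_n$ be the stabilizers of $n$ lines in general position in $k^m$. On $\bA^n_k$, place along $z_i=0$ the parahoric model obtained by dilatation along $P_i$. \emph{A schematization exists if and only if $n\le m+1$.}

Indeed, the annihilators of the $\Lie P_i$ in $\gfr_k^\vee$ have dimension $m-1$ and meet pairwise in $0$. By Proposition~\ref{klyachko}, $\cR$ is locally free exactly when their sum is direct. This forces $n(m-1)\le m^2-1$. Conversely, a traceless matrix with $m+1$ eigenlines in general position is zero. So for $n=m+1$ the map $\gfr_k\to\bigoplus\gfr_k/\Lie P_i$ is bijective, and the sum is direct for all $n\le m+1$. Now apply Theorem~\ref{main}(b).

For $n\le m$ the $P_i$ share a maximal torus, and we are in the situation of \cite{BP}. Let $n=m+1$. Then $\bigcap P_i=\mu_m$, so $\phi_o\colon\gG_o\to G$ is trivial by Lemma~\ref{obstruction}. A homomorphism from a split $S$-torus to $G_S$ that is trivial on one fibre is trivial. Hence no non-trivial split torus of $G_K$ extends to a subtorus of $\gG$, and $\gG$ has no big cell of the kind in \cite{BP}. Furthermore, an element $\zeta\ne1$ of $\mu_m(k)$ lies in $\mathtt P$, but does not extend to a section of $\gG$ at $o$. So $\gG$ is not affine, and the disconnected fibres allowed in Theorem~\ref{main}(2) cannot be avoided.
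\end{ex}

\begin{thebibliography}{BKV16}
\bibitem[BP24]{BP} V.~Balaji and Y.~Pandey, \emph{On Bruhat--Tits theory over a higher-dimensional base}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Art.~14.
\bibitem[BP26]{BP2} V.~Balaji and Y.~Pandey, \emph{Bruhat-Tits group schemes over higher dimensional base-II}, arXiv:2603.05106.
\bibitem[BS15]{BS} V.~Balaji and C.\,S.~Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015).
\bibitem[BR85]{BR} P.~Bardsley and R.\,W.~Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) \textbf{51} (1985).
\bibitem[BKV16]{BKV} R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky, \emph{On the depth $r$ Bernstein projector}, Selecta Math. \textbf{22} (2016).
\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer, 1990.
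\bibitem[BT84]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES \textbf{60} (1984).
\bibitem[CTS79]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979).
\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES \textbf{20}, \textbf{24}, \textbf{28}, \textbf{32} (1964--67).
\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[Her13]{Her} S.~Herpel, \emph{On the smoothness of centralizers in reductive groups}, Trans. Amer. Math. Soc. \textbf{365} (2013).
\bibitem[KV06]{KV} D.~Kazhdan and Y.~Varshavsky, \emph{Endoscopic decomposition of certain depth zero representations}, in: Studies in Lie Theory, Progr. Math. 243, Birkh\"auser, 2006.
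\bibitem[Kly90]{Kly} A.\,A.~Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990).
\bibitem[Lou23]{Lou} J.~Louren\c{c}o, \emph{Grassmanniennes affines tordues sur les entiers}, Forum Math. Sigma \textbf{11} (2023).
\bibitem[PZ13]{PZ} G.~Pappas and X.~Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. \textbf{194} (2013).
\bibitem[Pra20]{Pra} G.~Prasad, \emph{Finite group actions on reductive groups and buildings and tamely-ramified descent in Bruhat--Tits theory}, Amer. J. Math. \textbf{142} (2020).
\bibitem[Ray70]{Ray} M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.
\bibitem[SS70]{SS} T.\,A.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math. 131, Springer, 1970.
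\bibitem[Vas16]{Vas} A.~Vasiu, \emph{Extension theorems for reductive group schemes}, Algebra Number Theory \textbf{10} (2016).
\bibitem[Yu15]{Yu} J.-K.~Yu, \emph{Smooth models associated to concave functions in Bruhat--Tits theory}, in: Autour des sch\'emas en groupes III, Panor. Synth\`eses 47, Soc. Math. France, 2015.
\end{thebibliography}

\end{document}
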